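\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bias}{bias}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cB}{\mathcal B}
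\newcommand{\cP}{\mathcal P}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title[Abelian varieties with the same Tate--Shafarevich groups]
{Abelian varieties with the same\\ Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two abelian varieties $A,B$ over a number field have isomorphic
Tate--Shafarevich groups over every finite extension if and only if
$A\times A^t$ and $B\times B^t$ have isomorphic integral Tate modules.
In particular, these groups determine an elliptic curve over $\Q$ up to
isomorphism. There is a similar classification for the orders of the
$m$-Selmer groups, for any one integer $m$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We study to what extent an abelian variety is determined by its Selmer groups
and Tate--Shafarevich groups. Over a single field these groups say very
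little, so we fix two abelian varieties $A$ and $B$ over a number field $K$
and compare them over all finite extensions $F/K$. There are two classical
reasons for $\Sha(A/F)[p^\infty]$ and $\Sha(B/F)[p^\infty]$ to agree:
isogenies of degree prime to $p$, and the Cassels--Tate pairing, which relates
$A$ to its dual $A^t$. Our first result is that together they account for all
coincidences:

\begin{theorem}
\label{isha}
For every prime $p$, the following are equivalent:
\begin{enumerate}
\item $\Sha(A/F)[p^\infty]\cong\Sha(B/F)[p^\infty]$ for every finite
extension $F/K$.
\item $\Sel_{p^\infty}(A/F)\cong\Sel_{p^\infty}(B/F)$ for every finite
extension $F/K$.
\item $T_p(A\times A^t)\cong T_p(B\times B^t)$ as $G_K$-modules.
\item There is a $K$-isogeny $A\times A^t\to B\times B^t$ of degree prime
to $p$.
\end{enumerate}
\end{theorem}

\noindent
The isomorphisms in (1) and (2) are of abstract groups, and we do not assume
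that $\Sha$ is finite.

\begin{corollary}
\label{icor}
Suppose $\End_KA=\Z$, and let $s$ be the number of primes dividing the degree
of a generator of $\Hom_K(A,A^t)$. Up to isomorphism, there are exactly $2^s$
abelian varieties $B/K$ with $\Sha(B/F)\cong\Sha(A/F)$ for all finite $F/K$.
In particular, if $A$ is an elliptic curve over $\Q$, then $B\cong A$.
\end{corollary}

The closest earlier result is due to Chiu \cite{Chiu}: two elliptic curves
whose $p$-Selmer groups have the same dimension over every $F$, for all but
finitely many $p$, are isogenous. In the other direction, Bell \cite{Bell}
found non-isomorphic abelian varieties over $\Q$ with the same Tate modules,
and hence the same Selmer and Tate--Shafarevich groups over every number
field. Shiga asks whether an elliptic curve over $\Q$ can be recovered from
its Birch--Swinnerton-Dyer invariants \cite{Shi2}. The invariants of the curve
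over $\Q$ are not enough \cite{Shi1}, but they become so if one adds the real
period of a suitable twist \cite{Shi2}. By Corollary \ref{icor}, $\Sha$ alone
is enough when extensions are allowed.

We then consider the $m$-Selmer group for one fixed $m$. Call two positive
functions of $F$ {\em comparable in degree $\delta$} if their quotient takes
finitely many values on the extensions $F/K$ of degree at most $\delta$.

\begin{theorem}
\label{isel}
For every $m\ge1$ there is an integer $\delta(m)$, independent of $K$, $A$
and $B$, such that the following are equivalent:
\begin{enumerate}
\item $(A\times A^t)[m]\cong(B\times B^t)[m]$ as $G_K$-modules.
\item $|\Sel_m(A/F)|$ and $|\Sel_m(B/F)|$ are comparable in every degree.
\item $|\Sel_m(A/F)|$ and $|\Sel_m(B/F)|$ are comparable in degree
$\delta(m)$.
\end{enumerate}
These conditions hold if $|\Sha(A/F)[m]|$ and $|\Sha(B/F)[m]|$ are comparable
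in degree $\delta(m)$.
\end{theorem}

\noindent
For principally polarised $A$ and $B$, condition (1) says that
$A[m]\cong B[m]$. So the Selmer groups see the whole Galois module, not only
its semisimplification. If (1) holds for infinitely many $m$, then $A$ and $B$
have the same traces of Frobenius, which gives Chiu's theorem in every
dimension.

Mazur and Rubin used congruences to construct elliptic curves that are
`$m$-Selmer companions' over every extension of $K$ (\cite{MR} Thm.~3.1).
Theorem \ref{isel} shows that such curves are necessarily congruent modulo
$m$. They also conjectured that a congruence is forced as soon as the Selmer
groups of the quadratic twists over $K$ itself agree up to bounded error. This
was proved by Yu for $m=2$ \cite{Yu}; see also \cite{Kim}. Theorem \ref{isel}
is the counterpart with extensions of bounded degree in place of quadratic
twists. It does not imply their conjecture.

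Finally, the statement about Selmer groups is a special case of one about
finite Galois modules. Poitou--Tate duality compares the cohomology of a module
$M$ with that of its Cartier dual $M^D$, and this is the source of reflection
theorems for class groups. There are no other comparisons of this kind:

\begin{theorem}
\label{imod}
Let $M,M'$ be finite $G_K$-modules killed by $m$ and unramified outside a
finite set $S$ that contains the places dividing $m\infty$. The following are
equivalent:
\begin{enumerate}
\item $M\oplus M^D\cong M'\oplus M'^D$.
\item $|H^1_S(F,M)|$ and $|H^1_S(F,M')|$ are comparable in every degree.
\item $|H^1_S(F,M)|$ and $|H^1_S(F,M')|$ are comparable in degree $\delta(m)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Invariant & Known up to & Equivalent data & Self-dual case\\
\hline
$\Sha(A/F)[p^\infty]$ & isomorphism & $T_p(A\times A^t)$ & $T_pA$\\
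$\Sel_{p^\infty}(A/F)$ & isomorphism & $T_p(A\times A^t)$ & $T_pA$\\
$|\Sel_m(A/F)|$ & comparability & $(A\times A^t)[m]$ & $A[m]$\\
$|H^1_S(F,M)|$ & comparability & $M\oplus M^D$ & $M$\\
\hline
\end{tabular}
\medskip
\caption{What the invariants over all finite $F/K$ determine}
\end{table}

The main step is Theorem \ref{prescribe}. The cohomology of all modules over a
suitable coefficient ring $R$ is computed by one matrix over $R$. Over a cyclic
extension with group $C$ of order $p$, it is computed by a lift of that matrix
to $R[C]$. We show that, apart from a bounded number of rows, {\em every} lift
occurs to any given $p$-adic precision. So the rank of an arbitrary matrix
acting on a Galois module can be read off from orders of Selmer groups, and
these ranks determine the module.

The idea of controlling higher-order terms by taking iterated differences in
the twisting character is due to Smith \cite{Smi}; see also Koymans--Pagano
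\cite{KP}. These terms are the Massey products and Bockstein maps of
\cite{Shar} and \cite{LLSWW}. We estimate them through the bias of multilinear
forms, as in Gowers--Wolf \cite{GW} and Lovett \cite{Lovett}. Our auxiliary
primes are a version of the silent primes of Mazur and Rubin \cite{MRD}, and
the Heisenberg extension in \S\ref{s:cup} is a governing field of the kind used
by Morgan \cite{Mor}.

\medskip\noindent
{\bf 1.1. Notation.}
We fix a prime $p$; $p=2$ is allowed. The letter $S$ denotes a finite set of
places containing those above $p$ and $\infty$, and also the set of places
above these in any finite extension.

\smallskip
\begin{tabular}{ll}
$G_F$, $G_{F,S}$ & the absolute Galois group of $F$, and its largest\\
 & quotient unramified outside $S$\\
$H^i_S(F,N)$ & continuous cohomology $H^i(G_{F,S},N)$\\
$\Sha^i_S(F,N)$ & kernel of $H^i_S(F,N)\to\bigoplus_{v\in S}H^i(F_v,N)$\\
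$\len N$ & $\log_p|N|$, for a finite abelian $p$-group $N$\\
$h(F,N)$ & $\len H^1_S(F,N)$\\
$N^\vee$, $N^D$ & $\Hom(N,\Q/\Z)$ and $\Hom(N,\bar K^\times)$\\
$\rk$ & rank over $\Z$ or $\Z_p$\\
$C$, $\gamma$ & a cyclic group of order $p$, and a generator\\
$N[C]$ & $N\otimes\Z_p[C]$.
\end{tabular}

\smallskip\noindent
Modules over a ring are finitely generated, and are left modules unless stated
otherwise. We write $O(1)$ for a quantity that is bounded as $F$ runs through
extensions of $K$ of bounded degree, when $S$ and the Galois modules or abelian
varieties involved are fixed.

\medskip\noindent
{\bf 1.2. Layout.}
The easy implications are in \S\ref{s:dual}. In \S\ref{s:aux}--\S\ref{s:cycI}
we prove Theorem \ref{prescribe}, and in \S\ref{s:cycII} we turn it into a
statement about ranks of matrices. Theorem \ref{imod} and the Selmer part of
Theorem \ref{isel} are proved in \S\ref{s:sel}, and the results on $\Sha$ in
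\S\ref{s:sha}. Appendix \ref{s:appcoh} lists the facts from Galois cohomology
that we use, and Appendix \ref{s:appalg} contains two elementary lemmas.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:dual}

\begin{lemma}
\label{bounded}
Let $N$ be a finite $p$-primary $G_{K,S}$-module, and let $A/K$ have good
reduction outside $S$. Then
\begin{enumerate}
\item $h(F,N^D)=h(F,N)+O(1)$, and enlarging $S$ changes $h(F,N)$ by $O(1)$;
\item $\Sel_{p^n}(A/F)$ and $\Sel_{p^\infty}(A/F)[p^n]$ have length
$h(F,A[p^n])+O(1)$;
\item $\len\Sha(A/F)[p^n]=h(F,A[p^n])-n\rk A(F)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $F$ has $O(1)$ places above a given place of $K$. At each of them,
the groups $H^i(F_v,N)$ with $i\le2$ have length $O(1)$, by local duality and
the local Euler characteristic formula.

(1) The second claim is now clear. Up to $O(1)$, the groups $H^1_S(F,N^D)$ and
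$H^2_S(F,N)$ have the same lengths as $\Sha^1_S(F,N^D)$ and $\Sha^2_S(F,N)$,
which are dual to each other. By the global Euler characteristic formula,
$\len H^2_S(F,N)=h(F,N)+O(1)$.

(2) The group $\Sel_{p^n}(A/F)$ is cut out of $H^1_S(F,A[p^n])$ by local
conditions at $S$. It maps onto $\Sel_{p^\infty}(A/F)[p^n]$, with kernel of
order $|A(F)[p^n]|$.

(3) The kernel of the surjection $\Sel_{p^n}(A/F)\to\Sha(A/F)[p^n]$ is
$A(F)/p^n$, which has length $n\rk A(F)+O(1)$.
\end{proof}

\begin{proposition}
\label{easy}
In Theorems \ref{isel} and \ref{imod}, $(1)\Rightarrow(2)\Rightarrow(3)$. In
Theorem \ref{isha}, $(3)\Leftrightarrow(4)$, and these imply $(1)$ and $(2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{bounded}, $2h(F,N)=h(F,N\oplus N^D)+O(1)$. Applying this to
every primary component gives the claim for Theorem \ref{imod}. The claim for
Theorem \ref{isel} follows, as $A[m]^D\cong A^t[m]$.

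In Theorem \ref{isha}, clearly $(4)\Rightarrow(3)$. Conversely, by Faltings'
theorem \cite{Fal}, an isomorphism as in (3) is congruent modulo $p$ to a
homomorphism of abelian varieties, and this is an isogeny of degree prime
to $p$.

The groups $\Sha(A/F)[p^\infty]$ and $\Sha(A^t/F)[p^\infty]$ are cofinitely
generated. They have the same corank because $A$ and $A^t$ are isogenous, and
their quotients by the maximal divisible subgroups are dual (\cite{Mil}
Thm.~I.6.13). So they are isomorphic, and (4) gives
$\Sha(A/F)[p^\infty]^2\cong\Sha(B/F)[p^\infty]^2$, which implies (1). It also
gives $\rk A(F)=\rk B(F)$. Now (2) follows from
$$
  \Sel_{p^\infty}(A/F)\cong(\Q_p/\Z_p)^{\rk A(F)}\oplus\Sha(A/F)[p^\infty].
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary primes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:aux}

\begin{definition}
\label{admissible}
Let $F$ be a totally complex number field, $R$ a possibly non-commutative
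$\Z_p$-algebra that is free of finite rank over $\Z_p$, and
$\rho:G_{F,S}\to R^\times$ a continuous homomorphism. The pair $(R,\rho)$ is
{\em admissible} if
\begin{itemize}
\item[(a)] the image of $\rho$ spans $R$ over $\Z_p$, and
\item[(b)] there is a $z\in G_F$ fixing $\mu_{p^\infty}$ such that $\rho(z)$
is central of finite order prime to $p$, and $\alpha\beta\ne1$ for all
eigenvalues $\alpha,\beta\in\bar\F_p$ of $\rho(z)$ on $R/p$ (including
$\alpha=\beta$).
\end{itemize}
\end{definition}

We fix an admissible pair throughout \S\ref{s:aux}--\S\ref{s:cycI}. Replacing
$z$ by its prime-to-$p$ part, we assume that it has order prime to $p$ in every
finite quotient of $G_F$.

\begin{notation}
A prime $v\notin S$ is {\em auxiliary} if $\mu_p\subset F_v$ and
$\rho(\Frob_v)\equiv\rho(z)$ mod $p$. Let $V$ be the space of characters
$\psi:G_F\to\F_p$ that are trivial on the decomposition groups at $S$ and
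ramify only at auxiliary primes.

For a finite subspace $U\subset V$, put $\Gamma_U=\Hom(U,\F_p)$ and write
$g\mapsto\bar g$ for the natural surjection $G_F\to\Gamma_U$. We let $g\in G_F$
act on $R[\Gamma_U]$-modules by $\rho(g)\bar g$. The letter $\Sigma$ denotes
the union of $S$ with a finite set of auxiliary primes, including those where
some character in $U$ ramifies.
\end{notation}

\begin{lemma}
\label{aux}
Let $N$ be a finite $R[\Gamma_U]$-module, and $N'$ a $G_F$-subquotient of $N$
or of $N^D$.
\begin{enumerate}
\item $z-1$ is invertible on $N'$. The $G_F$-modules $N$ and $N^D$ have no
composition factor in common.
\item If $L/F$ is a finite Galois extension that splits $N'$, and $z$ is
central in $\Gal(L/F)$, then $H^1(F,N')\to H^1(L,N')$ is injective.
\item If $v$ is auxiliary, then $H^i(F_v,N')=0$ for all $i$.
\item Adding auxiliary primes to $\Sigma$ does not change $H^i_\Sigma(F,N')$
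or $\Sha^i_\Sigma(F,N')$.
\item $V$ has infinite dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\Gamma_U$ is a $p$-group, $N$ is filtered by simple $R$-modules. They
are simple $G_F$-modules by \ref{admissible}(a). The eigenvalues of $z$ on them
occur in $R/p$, and the eigenvalues on their Cartier duals are the inverses.
Now use \ref{admissible}(b).

(2) A central element acts trivially on cohomology. So $z-1$ is both zero and
invertible on $H^1(\Gal(L/F),N')$.

(3) We may assume that $N'$ is simple. Then $N'$ and $N'^D$ are unramified at
$v$, with $\Frob_v$ acting as $z$. So $H^0=0$, $H^2=0$ by duality, and $H^1=0$
by the Euler characteristic formula.

(4) The group $H^i_\Sigma(F,N')$ is the \'etale cohomology of the ring of
$\Sigma$-integers (\cite{Mil} Prop.~II.2.9). For auxiliary $v\notin\Sigma$, the
module $N'$ has no cohomology over $F_v$ or over its residue field. Hence it
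has none with support in $v$, and inflation is an isomorphism. The claim for
$\Sha^i_\Sigma$ follows by (3).

(5) There are infinitely many auxiliary primes, by Chebotarev's theorem. The
ray class group of the ring of $S$-integers modulo a product of $s$ of them has
$p$-rank at least $s-|S|$, since the $S$-units are generated by $|S|$ elements.
Its characters of order $p$ lie in $V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cup products}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:cup}

Call a class in $H^1(F,N)$ {\em generating} if its image in $H^1(F,N')$ is
non-zero for every non-zero quotient $N'$ of the $G_F$-module $N$.

\begin{proposition}
\label{cup}
Let $N$ be an $R[\Gamma_U]$-module killed by $p$, and let
$x\in H^1_\Sigma(F,N)$ be generating. After adding finitely many auxiliary
primes to $\Sigma$, every element of $\Sha^2_\Sigma(F,N)$ has the form
$x\cup\psi$, with $\psi\in V$ unramified outside $\Sigma$.
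\end{proposition}

\begin{proof}
Let $L$ be the field cut out by $R/p$, $\Gamma_U$ and $\mu_p$, so that $z$ is
central in $\Gal(L/F)$. Put $G=G_{F,\Sigma}$, and let $H\subset G$ be the
subgroup fixing $L$. Fix a cocycle representing $x$, and a cocycle $y$
representing each of the finitely many non-zero classes in $H^1(G,N^D)$. We
write $\mu_p$ additively. We first attach an auxiliary prime $v_y$ to each $y$.

The cocycles $x$ and $y$ restrict to $G$-equivariant homomorphisms on $H$. By
Lemma \ref{aux}(2), $y(H)\ne0$. The same lemma shows that $x$ dies in
$H^1(G,N/x(H))$, so $x(H)=N$. As $N$ and $N^D$ have no common composition
factor, $(x,y)$ maps $H$ onto $N\times y(H)$. So there are $g_1,g_2\in H$ with
$$
  y(g_1)=0,\qquad x(g_2)=0,\qquad\langle y(g_2),x(g_1)\rangle\ne0.
$$
Let $\tau=g_1g_2(g_2g_1)^{-1}\in H$. Then $x(\tau)=0$ and $y(\tau)=0$.

Consider the continuous cochains $\eta:G\to\mu_p$ with coboundary $y\cup x$.
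There are finitely many, possibly none, since any two differ by a cocycle. Each
of them makes $E_\eta=\mu_p\oplus N\oplus\F_p$ into a $G$-module, by
$$
  g(t,u,c)=\bigl(gt+\langle y(g),gu\rangle-c\,\eta(g),\ gu+c\,x(g),\ c\bigr).
$$
For $g,g'\in H$ we have
$\eta(gg')=\eta(g)+\eta(g')-\langle y(g),x(g')\rangle$. Hence
$\eta(\tau)=\langle y(g_2),x(g_1)\rangle\ne0$. The element $\tau$ acts on
$E_\eta$ by $(t,u,c)\mapsto(t-c\,\eta(\tau),u,c)$, and this commutes with $z$
because $z$ fixes $\mu_p$.

Let $L'$ be the compositum of $L$ and the splitting fields of all the $E_\eta$.
Choose a prime $v_y\notin\Sigma$, and a decomposition group at it, with
Frobenius $z\tau\in\Gal(L'/F)$; take distinct primes for distinct $y$. As
$\tau\in H$, the prime $v_y$ is auxiliary. Let $e$ be the order of $z$ in
$\Gal(L'/F)$, which is prime to $p$, and put $\sigma_y=\Frob_{v_y}^e$. Then
$\sigma_y$ acts on $E_\eta$ as $\tau^e$. So, for every $\eta$ as above,
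\begin{equation}
\label{sigma}
  x(\sigma_y)=0\qquad\text{and}\qquad\eta(\sigma_y)\ne0.
\end{equation}

Now let $\Sigma'$ consist of $\Sigma$ and all the $v_y$, and put
$G'=G_{F,\Sigma'}$. Suppose that the claim fails for $\Sigma'$. The products
$x\cup\psi$ form a subgroup of $H^2(G',N)$, so some functional on this group
kills all of them but does not kill $\Sha^2_{\Sigma'}(F,N)$. By Theorem
\ref{PT}, it is given by a class $\xi\in H^1_c(G',N^D)$ with non-zero image in
$H^1(G',N^D)=H^1(G,N^D)$. So $\xi$ is represented by $(y,(y_v)_v)$, where $y$
is one of our cocycles and $y_v\in N^D$.

The class $\xi\cup x\in H^2_c(G',\mu_p)$, represented by
$(y\cup x,(y_v\cup x)_v)$, is orthogonal to the kernel of
$$
  H^1(G',\F_p)\longrightarrow\bigoplus_{v\in S}H^1(F_v,\F_p).
$$
By Theorem \ref{PT} again, it comes from $\bigoplus_{v\in S}H^1(F_v,\mu_p)$.
This means that there is a cochain $\eta:G'\to\mu_p$ with coboundary $y\cup x$,
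such that $\eta-y_v\cup x$ is a coboundary on $G_{F_v}$ for all
$v\in\Sigma'\setminus S$. For these $v$ we have $\mu_p\subset F_v$, and so
\begin{equation}
\label{local}
  \eta(g)=\langle y_v,x(g)\rangle\qquad\text{for all }g\in G_{F_v}.
\end{equation}
In particular, $\eta$ vanishes on the inertia groups at
$\Sigma'\setminus\Sigma$, as do $x$ and $y$. These groups therefore act
trivially on the $G'$-module $E_\eta$. They normally generate the kernel of
$G'\to G$, so $\eta$ factors through $G$. But then \eqref{local} with $v=v_y$
and $g=\sigma_y$ contradicts \eqref{sigma}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic extensions I}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:cycI}

Let $d:P^1\to P^2$ be the minimal presentation of the cohomology of $G_{F,S}$
over $R$ (Theorem \ref{perfect}). Thus the $P^i$ are projective right
$R$-modules, and for every $R$-module $N$ there is an exact sequence
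$$
  0\to H^1_S(F,N)\to P^1\otimes_RN\xrightarrow{\ d\ }P^2\otimes_RN
  \to H^2_S(F,N)\to0.
$$
The map $P^2\to\bigoplus_{v\in S}H^2(F_v,R)$ is onto, since its cokernel is
dual to $H^0(F,R^\vee(1))=0$. Each $H^2(F_v,R)$ is a cyclic right $R$-module,
by local duality. So we can write
$$
  P^2=P_S\oplus Q,
$$
where $P_S$ is a projective cover of $\bigoplus_{v\in S}H^2(F_v,R)$, and in
particular is generated by $|S|$ elements. As $H^2(F_v,\cdot)$ is right exact,
$P_S\otimes_RN$ maps onto $\bigoplus_{v\in S}H^2(F_v,N)$ for every $N$. Hence
\begin{equation}
\label{shaspan}
  H^2_S(F,N)=\Sha^2_S(F,N)+\text{image of }P_S\otimes_RN.
\end{equation}
Write $\pi:P^2\to Q$ for the projection, and $a=\pi d$.

\begin{theorem}
\label{prescribe}
Let $b\in\Hom_R(P^1,Q)[C]$ have augmentation $a$, and let $\nu\ge1$. There are
a cyclic extension $F'/F$ of degree $p$ and an element
$d'\in\Hom_R(P^1,P^2)[C]$ with augmentation $d$, such that
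$\pi d'\equiv b$ mod $p^\nu$ and, for every $R$-module $N$,
$$
  H^1_S(F',N)\cong\ker\bigl(d':P^1\otimes_RN[C]\to P^2\otimes_RN[C]\bigr).
$$
\end{theorem}

The proof treats all characters in a finite subspace $U\subset V$ at once. Take
the minimal presentation of the cohomology of $G_{F,\Sigma}$ over
$R[\Gamma_U]$. By Lemma \ref{aux}(4) and uniqueness, it does not depend on
$\Sigma$, and its base change to $R$ is isomorphic to $d$. As $\Gamma_U$ is a
$p$-group, Nakayama's lemma lifts this isomorphism to an identification of its
terms with $P^i\otimes\Z_p[\Gamma_U]$. The differential becomes
$$
  \tilde d=\sum_{g\in\Gamma_U}d_g\otimes g,\qquad
  d_g\in\Hom_R(P^1,P^2),\qquad\sum_gd_g=d.
$$
For $\chi,\psi_1,\dots,\psi_k\in U$, put
\begin{align*}
  d_\chi&=\sum_gd_g\otimes\gamma^{\chi(g)}&&\in\Hom_R(P^1,P^2)[C],\\
  d(\psi_1,\dots,\psi_k)&=\sum_g\psi_1(g)\cdots\psi_k(g)\,d_g
   &&\in\Hom_R(P^1,P^2)/p.
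\end{align*}

\begin{lemma}
\label{shapiro}
Let $0\ne\chi\in U$ cut out the field $F_\chi$. For every $R$-module $N$, the
kernel of $d_\chi$ on $P^1\otimes_RN[C]$ is isomorphic to $H^1_S(F_\chi,N)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, the kernel is $H^1_\Sigma(F_\chi,N)$. At a prime of
$F_\chi$ above $\Sigma\setminus S$, Frobenius acts on $R/p$ and $\mu_p$ as $z$
or $z^p$. So the local $H^1$ vanishes as in Lemma \ref{aux}(3), and every class
is unramified there.
\end{proof}

The next lemma says that the multilinear maps $d(\psi_1,\dots,\psi_k)$ are far
from degenerate. See Appendix \ref{s:appalg} for the definition of the bias.

\begin{lemma}
\label{rank}
Let $\lambda:\Hom_R(P^1,Q)\to\F_p$ be a non-zero homomorphism with
\begin{equation}
\label{homotopy}
  \lambda(\pi e_2d)=\lambda(\pi de_1)=0\qquad
  \text{for all }e_1\in\End_RP^1,\ e_2\in\End_RP^2.
\end{equation}
For all $k,s\ge1$ there is a finite subspace $U_0\subset V$ such that, for
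every finite $U\supset U_0$ and every choice of $\tilde d$, the form
$$
  f(\psi_1,\dots,\psi_k)=\lambda\bigl(\pi d(\psi_1,\dots,\psi_k)\bigr)
$$
on $U^k$ has bias at most $kp^{-s}$.
\end{lemma}

\begin{proof}
(a) We first interpret $\lambda$ in terms of cohomology. Write
$P^*=\Hom_R(P,R)$, and consider the finite $R$-module
$$
  M=(P^1)^*\big/\bigl(p(P^1)^*+d^*(P^2)^*\bigr).
$$
The group $\Hom_R(P^1,P^i)=P^i\otimes_R(P^1)^*$ maps onto $P^i\otimes_RM$. Let
$x\in P^1\otimes_RM$ be the image of the identity. Then any
$e\in\Hom_R(P^1,P^i)$ has image $ex$. For $i=2$, this is zero precisely when
$e\in\End_R(P^2)\,d$ modulo $p$.

In particular $dx=0$, so $x\in H^1_S(F,M)$. This class is generating: for a
non-zero quotient $N$ of $M$, its image in
$P^1\otimes_RN=\Hom_R((P^1)^*,N)$ is a surjective map.

By \eqref{homotopy}, the formula $\bar\lambda(ex)=\lambda(\pi e)$ defines a
non-zero functional on $P^2\otimes_RM$ that kills $d(P^1\otimes_RM)$. So it is
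a functional on $H^2_S(F,M)$. It also kills $P_S\otimes_RM$, so by
\eqref{shaspan} it is non-zero on $\Sha^2_S(F,M)$.

(b) Next we choose $U_0$. Let $L$ be the field cut out by $R/p$, and let
$w=\dim_{\F_p}\Hom_R(P^1,P^2)/p$. By Lemma \ref{aux}(5), there is a subspace
$U'\subset V$ of dimension $ks+(s+1)^kw$ on which restriction to $G_L$ is
injective. Put
$$
  \Lambda=\F_p[\epsilon_1,\dots,\epsilon_{k-1}]/
  (\epsilon_1^2,\dots,\epsilon_{k-1}^2).
$$
Given linearly independent $\psi_1,\dots,\psi_{k-1}\in U'$, make
$\tilde M=M\otimes\Lambda$ into an $R[\Gamma_{U'}]$-module by letting
$g\in\Gamma_{U'}$ act as $\prod_i(1+\psi_i(g)\epsilon_i)$.

Each $1+\epsilon_i$ is the action of an element of $G_L$. So the
$G_F$-submodules of $\tilde M$ are $\Lambda$-submodules. As the $\epsilon_i$
are nilpotent, every simple quotient of $\tilde M$ factors through
$\tilde M\to M$. Hence every lift $\tilde x\in H^1_\Sigma(F,\tilde M)$ of $x$
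is generating.

There are finitely many choices of $(\psi_1,\dots,\psi_{k-1},\tilde x)$, and by
Lemma \ref{aux}(4) they do not depend on $\Sigma$. By Proposition \ref{cup},
there is a finite $U_0\supset U'$ such that, for all these choices and all
large $\Sigma$,
\begin{equation}
\label{allcups}
  \Sha^2_\Sigma(F,\tilde M)\subset\{\psi\cup\tilde x:\psi\in U_0\}.
\end{equation}

(c) Now let $U\supset U_0$ and $\tilde d$ be given. Choose successively
subspaces $U_1,\dots,U_{k-1}\subset U'$ of dimension $s$, whose sum is direct,
such that
\begin{equation}
\label{vanish}
  d(\psi_{i_1},\dots,\psi_{i_j})=0\qquad
  \text{for }j\ge1,\ i_1<\dots<i_j<k,\ \psi_i\in U_i.
\end{equation}
This is possible because, once $U_1,\dots,U_{i-1}$ are chosen, \eqref{vanish}
imposes at most $(s+1)^{i-1}w$ linear conditions on the elements of $U_i$.

Take non-zero $\psi_i\in U_i$ for $i<k$, and any $\psi_k\in U$. For
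$J\subset\{1,\dots,k\}$ write $d_J=d((\psi_i)_{i\in J})$ and
$\epsilon_J=\prod_{i\in J}\epsilon_i$, with $d_\emptyset=d$. Adjoin one more
variable $\epsilon_k$ of square zero, and multiply the action of $g$ by
$1+\psi_k(g)\epsilon_k$. This gives an exact sequence of $R[\Gamma_U]$-modules
$$
  0\longrightarrow\tilde M\epsilon_k\longrightarrow
  M\otimes\Lambda[\epsilon_k]\longrightarrow\tilde M\longrightarrow0,
$$
whose connecting map is the cup product with $\psi_k$. On the middle term,
$\tilde d$ acts as $\sum_Jd_J\otimes\epsilon_J$. On the outer terms it acts as
$d\otimes1$, by \eqref{vanish}. So $\tilde x=x\otimes1$ is a class in
$H^1_\Sigma(F,\tilde M)$ lifting $x$, and $\psi_k\cup\tilde x$ is represented
by
$$
  \sum_{J\subset\{1,\dots,k-1\}}(d_{J\cup\{k\}}\,x)\otimes\epsilon_J
  \ \in\ P^2\otimes_R\tilde M.
$$
Let $\tilde\lambda$ be the functional on
$H^2_\Sigma(F,\tilde M)=H^2_S(F,M)\otimes\Lambda$ that applies $\bar\lambda$ to
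the coefficient of $\epsilon_1\cdots\epsilon_{k-1}$. Then
$$
  \tilde\lambda(\psi_k\cup\tilde x)=f(\psi_1,\dots,\psi_k).
$$
On the other hand, $\tilde\lambda$ pulls back to $\bar\lambda$ along
$M\cong M\epsilon_1\cdots\epsilon_{k-1}\subset\tilde M$. By (a), it is
therefore non-zero on $\Sha^2_\Sigma(F,\tilde M)$. So by \eqref{allcups}, the
linear form $f(\psi_1,\dots,\psi_{k-1},\cdot)$ on $U$ is non-zero.

Thus, on $U_1\times\dots\times U_{k-1}$, this linear form can only vanish when
some $\psi_i$ is zero. By Lemma \ref{bias}(1), $\bias f\le(k-1)p^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribe}]
Let $I=(\gamma-1)\subset\Z_p[C]$ be the augmentation ideal, so $I^p=pI$.
Consider the finite group
$$
  \cB=\Hom_R(P^1,Q)\otimes I/p^\nu I,
$$
filtered by the images $\cB_j$ of $\Hom_R(P^1,Q)\otimes I^j$. We have
$p\cB_j\subset\cB_{j+1}$, and $\cB_j=0$ for large $j$.

Fix a large $U$. Choose $\chi\in U$ uniformly at random, and independently
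choose $u_1,u_2$ in the compact groups $1+\End_R(P^i)\otimes I$ according to
Haar measure. Put
$$
  Z=\pi u_2\,d_\chi\,u_1-a\in\cB.
$$
We claim that if $U$ is large enough, then
\begin{equation}
\label{fourier}
  |\Ex\,c(Z)|\le\frac1{2|\cB|}\qquad
  \text{for every character $c\ne1$ of $\cB$}.
\end{equation}

Let $k\ge1$ be maximal with $c(\cB_k)\ne1$. Then
$$
  c\bigl(e\otimes(\gamma-1)^k\bigr)=\zeta^{\lambda(e)}
$$
for some non-zero $\lambda:\Hom_R(P^1,Q)\to\F_p$, where $\zeta$ is a fixed
complex primitive $p$th root of unity.

Suppose $\lambda(\pi e_2d)\ne0$ for some $e_2$. Replacing $u_2$ by
$(1+e_2\otimes(\gamma-1)^k)u_2$ preserves the measure, and adds
$\pi e_2d\otimes(\gamma-1)^k$ to $Z$ modulo $\cB_{k+1}$. This multiplies $c(Z)$
by a constant different from $1$, so $\Ex\,c(Z)=0$. The same argument with
$u_1$ applies if $\lambda(\pi de_1)\ne0$ for some $e_1$.

Otherwise $\lambda$ satisfies \eqref{homotopy}. Fix $u_1$ and $u_2$. The
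$k$-fold difference of $\chi\mapsto Z$ in the directions $\psi_1,\dots,\psi_k$
is
$$
  \pi u_2\Bigl(\sum_gd_g\otimes\gamma^{\chi(g)}
  \prod_{i=1}^k(\gamma^{\psi_i(g)}-1)\Bigr)u_1,
$$
which is congruent to $\pi d(\psi_1,\dots,\psi_k)\otimes(\gamma-1)^k$ modulo
$\cB_{k+1}$. By Lemmas \ref{bias}(2) and \ref{rank},
$$
  |\Ex_\chi\,c(Z)|^{2^k}\le\bias f\le kp^{-s}
$$
for any given $s$, as soon as $U$ contains a certain finite subspace. There are
finitely many $c$, so this proves \eqref{fourier}.

By Fourier inversion, $Z=b-a$ with probability at least $1/(2|\cB|)$. If also
$|U|>2|\cB|$, this happens for some $(\chi,u_1,u_2)$ with $\chi\ne0$. Take
$F'=F_\chi$ and $d'=u_2d_\chi u_1$, and apply Lemma \ref{shapiro}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic extensions II}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:cycII}

In this section $K$ is totally complex, $(R,\rho)$ is an admissible pair for
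$G_{K,S}$, and $R_n=R/p^n$ for a fixed $n\ge1$. By $|S|$ we mean the number of
places of $K$ in $S$. We first use genus theory to make room in the
presentation for an arbitrary matrix.

\begin{lemma}
\label{room}
For every $r\ge1$ there is an extension $F/K$ of degree $p^n$ over which
$(R,\rho)$ is admissible, and for which the map $a:P^1/p^n\to Q/p^n$ of
\S\ref{s:cycI} has the zero map $R_n^r\to R_n^r$ as a direct summand.
\end{lemma}

\begin{proof}
Let $r'=r|R_n|^{p^n|S|}+1$. Let $N_1$ be the left module $R_n^r$, and $N_2$ the
Pontryagin dual of the right module $R_n^{r'}$. Let $L$ be the field cut out by
$R_n$ and $\mu_{p^n}$.

Suppose $N=N_1$ or $N=N_2^D$. A class in $H^1(K,N^D)$ that is trivial at almost
all places dies over $L$ by Chebotarev's theorem, so it is zero by Lemma
\ref{aux}(2). By the Poitou--Tate sequence, $H^1(K,N)$ therefore maps onto any
finite product of local groups $H^1(K_v,N)$.

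Choose a large finite set $\cP$ of primes outside $S$ that split completely in
$L$. We can then find $x\in H^1(K,N_1)$ and $y\in H^1(K,N_2^D)$ that are
trivial at $S$ and unramified at $\cP$, and whose values on the $\Frob_v$ with
$v\in\cP$ exhaust $N_1$ and $N_2^D$ respectively. Let $\cP'$ be a non-empty
finite set of primes, disjoint from $S\cup\cP$, containing those where $x$ or
$y$ ramifies. Take an integer $\alpha\in K$ that has valuation $1$ at the
primes in $\cP'$ and is $1$ modulo the primes in $\cP$, and put
$F=K(\alpha^{1/p^n})$.

The extension $F/K$ is totally ramified of degree $p^n$ at $\cP'$. So $G_F$
maps onto $G_{K,S}$, and the pair stays admissible. Moreover, $x$ and $y$
become unramified outside $S$ over $F$, since on an inertia group at $\cP'$
they factor through the tame quotient of order $p^n$. They are generating over
$F$. Indeed, their image in any non-zero quotient is non-trivial at some
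$v\in\cP$, and $F$ has a place with completion $K_v$.

From now on we work over $F$. As $x$ is generating, it is surjective when
viewed in $P^1\otimes_RR_n^r=\Hom_R((P^1)^*,R_n^r)$. Its transpose is a split
injection
$$
  \iota:R_n^r\to P^1/p^n\qquad\text{with}\qquad d\iota=0.
$$

As $y$ is trivial at $S$, it lifts to $H^1_c(G_{F,S},N_2^D)$. By Theorem
\ref{PT}, this gives a functional on $H^2_S(F,N_2)=(P^2/dP^1)\otimes_RN_2$,
that is, an $R$-linear map
$$
  \theta':P^2/dP^1\longrightarrow N_2^\vee=R_n^{r'}.
$$
Let $N'\subset N_2$ be the annihilator of its image. The functional pulls back
to zero on $H^2_S(F,N')$, so $y$ dies in $H^1_S(F,N'^D)$. Hence $N'=0$, and
$\theta'$ is onto.

The module $P_S$ is generated by $p^n|S|$ elements. By the choice of $r'$, some
$r+1$ coordinates of $\theta'$ have the same restriction to $P_S$. Subtracting
one of them from the others, we get a surjection
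$$
  \theta:Q/p^n\to R_n^r\qquad\text{with}\qquad\theta a=0.
$$
Splitting $\iota$ and $\theta$ gives the required direct summand.
\end{proof}

\begin{proposition}
\label{matrix}
Let $r$ and $F$ be as in Lemma \ref{room}, and put
$\kappa=p^{n+1}(|S|+[K:\Q])$. For every $r\times r$ matrix $Y$ over $R_n$,
there is a cyclic extension $F_Y/F$ of degree $p$ such that
\begin{enumerate}
\item for every $R_n$-module $N$,
$$
  \bigl|h(F_Y,N)-p\,h(F,N)+(p-1)\len(YN^r)\bigr|\le\kappa\len N;
$$
\item for every $R$-module $N$,
$$
  \rk H^1_S(F_Y,N)-\rk H^1_S(F,N)\le\kappa\rk N.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a\equiv a'\oplus0$ mod $p^n$ as in Lemma \ref{room}, and let
$e:P^1\to Q$ be a lift of $0\oplus Y$.

By the global Euler characteristic formula,
$\len P^1\otimes_RN\ge\len P^2\otimes_RN$ for every simple $N$. So every
indecomposable projective occurs in $P^1$ at least as often as in $P^2$, and
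there is a surjection $j:P^1\to Q$. For $t\in\Z$, put
$$
  b=a+(e+tp^nj)\otimes(\gamma-1).
$$
Sending $\gamma$ to $\zeta_p$ turns $b$ into a linear map
$P^1\otimes_{\Z_p}\Q_p(\zeta_p)\to Q\otimes_{\Z_p}\Q_p(\zeta_p)$. It is
surjective for all but finitely many $t$, because $j$ is. Fix such a $t$.
Choose $\nu\ge n$ so large that the surjectivity persists for everything
congruent to $b$ modulo $p^\nu$, and let $F_Y$ and $d'$ be given by Theorem
\ref{prescribe}.

(1) Modulo $p^n$, we have $\pi d'\equiv a'\oplus(Y\otimes(\gamma-1))$. The
image of $\gamma-1$ in $\Z_p[C]$ is a $\Z_p$-direct summand of rank $p-1$.
Hence
$$
  \len\ker\bigl(\pi d'\,|\,P^1\otimes_RN[C]\bigr)
  =p\len\ker\bigl(a\,|\,P^1\otimes_RN\bigr)-(p-1)\len(YN^r).
$$
Replace $\pi d'$ by $d'$ on the left, and $a$ by $d$ on the right. Each side
decreases by an amount between $0$ and $p\len(P_S\otimes_RN)\le\kappa\len N$.

(2) As $\Q_p[C]=\Q_p\times\Q_p(\zeta_p)$, the left-hand side is the
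$\Q_p$-dimension of the kernel of $d'$ on $P^1\otimes_RN\otimes\Q_p(\zeta_p)$.
Since $\pi d'$ maps this space onto $Q\otimes_RN\otimes\Q_p(\zeta_p)$, the
dimension is at most
$$
  (p-1)\bigl(\rk P^1\otimes_RN-\rk P^2\otimes_RN+\rk P_S\otimes_RN\bigr).
$$
By the Euler characteristic formula, the first two ranks differ by
$\frac12[F:\Q]\rk N$. The third is at most $p^n|S|\rk N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Selmer groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:sel}

We return to an arbitrary number field $K$. Let $\ell$ be the least prime with
$\ell\equiv-1$ mod $8p$, and put
$$
  \delta(p^n)=2\ell p^{n+1}.
$$
In general, let $\delta(m)$ be the largest of the $\delta(p^n)$ with
$p^n\|m$, and $\delta(1)=1$. A set of positive rational numbers supported on
the primes dividing $m$ is finite if and only if each of these primes occurs
with bounded exponent. So it suffices to prove Theorems \ref{isel} and
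\ref{imod} for $m=p^n$.

The modules that interest us can be self-dual, which condition
\ref{admissible}(b) excludes. We arrange it by a twist.

\begin{notation}
\label{twist}
Let $T$ be a free $\Z_p$-module of finite rank with a continuous action of
$G_{K,S_0}$, where $S_0$ is finite and contains the places above $p\infty$. Let
$R_0\subset\End T$ be the $\Z_p$-span of the image of $G_K$.

Choose a totally complex quadratic extension $K_1/K$, and then a cyclic
extension $K_2/K_1$ of degree $\ell$, each ramified at some prime outside
$S_0$. Then $G_{K_2}$ maps onto $G_{K,S_0}$. Let $S$ be $S_0$ together with the
primes that ramify in $K_2/K$.

Fix an isomorphism $\varepsilon:\Gal(K_2/K_1)\to\mu_\ell\subset\Z[\zeta_\ell]$.
By quadratic reciprocity, $p$ is a square modulo $\ell$ and $-1$ is not. So
complex conjugation fixes no prime of $\Z[\zeta_\ell]$ above $p$, and
$$
  \Z[\zeta_\ell]\otimes\Z_p=W\times\overline W
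$$
for two rings that it interchanges. Let $G_{K_1}$ act on both through
$\varepsilon$, and put
$$
  R=R_0\otimes W,\qquad\rho(g)=g\otimes\varepsilon(g)\quad(g\in G_{K_1}).
$$
\end{notation}

\begin{lemma}
\label{twistlemma}
The pair $(R,\rho)$ is admissible for $G_{K_1,S}$. If $M$ is a finite
$p$-primary $G_{K,S_0}$-module and $F/K_1$ has $p$-power degree, then
$$
  h(FK_2,M)-h(F,M)=h\bigl(F,(M\oplus M^D)\otimes W\bigr)+O(1).
$$
\end{lemma}

\begin{proof}
Take $z$ with $\varepsilon(z)=\zeta_\ell$ in an inertia group at a prime
outside $S_0$. It fixes $\mu_{p^\infty}$, and $\rho(z)=1\otimes\zeta_\ell$. The
eigenvalues of $\zeta_\ell$ on $W/p$ and on $\overline W/p$ form disjoint sets
that are inverse to each other, which gives \ref{admissible}(b). Condition (a)
holds because $\rho(G_{K_2})$ spans $R_0\otimes1$ and the powers of
$\zeta_\ell$ span $W$.

By Shapiro's lemma, the left-hand side of the formula is
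$h(F,M\otimes W)+h(F,M\otimes\overline W)$. The contragredient of
$\overline W$ is isomorphic to $W$, so
$(M\otimes\overline W)^D\cong M^D\otimes W$. Now apply Lemma \ref{bounded}(1).
\end{proof}

For every $r$, fix a field $F$ as in Lemma \ref{room}, with $K_1$ as the base
field. For every $r\times r$ matrix $Y$ over $R_n$, fix $F_Y/F$ as in
Proposition \ref{matrix}; in particular $F_0$ is attached to the zero matrix of
the same size. All the fields $F_YK_2$ have degree $\delta(p^n)$ over $K$, so
the terms $O(1)$ below are bounded independently of $r$ and $Y$.

\begin{proposition}
\label{criterion}
Let $M,M'$ be finite $G_{K,S_0}$-modules such that $M,M^D,M',M'^D$ are modules
over $R_0/p^n$. Put
$$
  N=(M\oplus M^D)\otimes W,\qquad N'=(M'\oplus M'^D)\otimes W,
$$
and suppose that
$$
  h(F_0,N)-h(F_Y,N)=h(F_0,N')-h(F_Y,N')+O(1).
$$
Then $M\oplus M^D\cong M'\oplus M'^D$ as $G_K$-modules.
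\end{proposition}

\begin{proof}
By Proposition \ref{matrix}(1), the two sides are $(p-1)\len(YN^r)+O(1)$ and
$(p-1)\len(YN'^r)+O(1)$. So $N\cong N'$ as $R_n$-modules, by Lemma
\ref{counting}. Restricting to $G_{K_2}$, we get
$$
  (M\oplus M^D)^{(\ell-1)/2}\cong(M'\oplus M'^D)^{(\ell-1)/2}.
$$
This isomorphism is $G_K$-equivariant, because $G_{K_2}$ maps onto
$G_{K,S_0}$. The claim follows from the Krull--Schmidt theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{imod}]
By Proposition \ref{easy}, it remains to show that $(3)\Rightarrow(1)$ when
$m=p^n$. Let $L$ be the field cut out by $M$, $M'$ and $\mu_{p^n}$. In
Notation \ref{twist}, take $T=\Z_p[\Gal(L/K)]$, with $S_0$ the given set of
places; enlarging this set is harmless by Lemma \ref{bounded}(1). By (3) for
the fields $F_Y$ and $F_YK_2$, and by Lemma \ref{twistlemma},
$$
  h(F_Y,N)=h(F_Y,N')+O(1)
$$
for all $Y$, including $Y=0$. Now apply Proposition \ref{criterion}.
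\end{proof}

By Lemma \ref{bounded}(2), the case $M=A[m]$, $M'=B[m]$ gives the equivalence
of the three conditions in Theorem \ref{isel}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tate--Shafarevich groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:sha}

To pass from Selmer groups to $\Sha$, we have to check that the Mordell--Weil
rank does not interfere. The following completes the proof of Theorem
\ref{isel}.

\begin{theorem}
\label{shan}
If $|\Sha(A/F)[p^n]|$ and $|\Sha(B/F)[p^n]|$ are comparable in degree
$\delta(p^n)$, then $(A\times A^t)[p^n]\cong(B\times B^t)[p^n]$.
\end{theorem}

\begin{proof}
Use Notation \ref{twist} with $T=T_p(A\times A^t\times B\times B^t)$, and with
$S_0$ containing the primes of bad reduction. Let $N,N'$ be as in Proposition
\ref{criterion}, for $M=A[p^n]$ and $M'=B[p^n]$. For an extension $L/K_1$ of
$p$-power degree, put
\begin{align*}
  s_A(L)&=\len\Sha(A/LK_2)[p^n]-\len\Sha(A/L)[p^n],\\
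  r_A(L)&=\rk A(LK_2)-\rk A(L).
\end{align*}
By Lemmas \ref{bounded}(3) and \ref{twistlemma},
\begin{equation}
\label{sA}
  s_A(F_Y)=h(F_Y,N)-n\,r_A(F_Y)+O(1).
\end{equation}

We claim that $r_A(F_Y)=r_A(F)+O(1)$. Write $\Gal(F_YK_2/F)=C\times\Delta$,
with $\Delta$ of order $\ell$. Let $X$ be the largest subrepresentation of
$A(F_YK_2)\otimes\Q$ in which neither $C$ nor $\Delta$ has non-zero invariants.
Then $\dim X=r_A(F_Y)-r_A(F)$. As a representation of $\Delta$, the space $X$
is a sum of copies of $\Q(\zeta_\ell)$. So $(X\otimes W)^\Delta$ has dimension
$\frac12\dim X$ over $\Q_p$. The Kummer map embeds it $C$-equivariantly in
$$
  \bigl(H^1_S(F_YK_2,T_pA)\otimes W\otimes\Q\bigr)^\Delta
  =H^1_S(F_Y,T_pA\otimes W)\otimes\Q.
$$
It has no $C$-invariants, so it meets the subspace
$H^1_S(F,T_pA\otimes W)\otimes\Q$ trivially. By Proposition \ref{matrix}(2),
$\dim X=O(1)$, as claimed.

The fields $F_0$ and $F_Y$ lie over the same $F$. So \eqref{sA} gives
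$$
  s_A(F_0)-s_A(F_Y)=h(F_0,N)-h(F_Y,N)+O(1),
$$
and similarly for $B$ and $N'$. By assumption $s_A(F_Y)=s_B(F_Y)+O(1)$ for all
$Y$, so Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isha}]
By Proposition \ref{easy}, it remains to deduce (3) from each of (1) and (2).
In both cases $(A\times A^t)[p^n]\cong(B\times B^t)[p^n]$ for all $n$: for (1)
by Theorem \ref{shan}, and for (2) by Lemma \ref{bounded}(2) and Theorem
\ref{isel}. These isomorphisms form an inverse system of non-empty finite sets.
An element of its limit is an isomorphism of Tate modules.
\end{proof}

\begin{proof}[Proof of Corollary \ref{icor}]
If $A'$ and $A''$ are isogenous to $A$, then $\Hom_K(A',A'')$ is generated by
one isogeny $\phi$. By Faltings' theorem, $\phi$ also generates
$\Hom_{G_K}(T_pA',T_pA'')$ over $\Z_p$. So these Tate modules are
indecomposable, and $T_pA'\cong T_pA''$ if and only if $p\nmid\deg\phi$. In
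particular, a member of the isogeny class is determined by its Tate modules.

By Theorem \ref{isha} and the Krull--Schmidt theorem, $B$ has the same
Tate--Shafarevich groups as $A$ if and only if, for every $p$, the module
$T_pB$ is isomorphic to $T_pA$ or to $T_pA^t$. Such a $B$ is isogenous to $A$.
Let $\phi$ generate $\Hom_K(A,A^t)$. The two options for $T_pB$ differ exactly
at the $s$ primes dividing $\deg\phi$. Each of the $2^s$ combinations is
realised by the quotient of $A$ by the corresponding primary components of
$\ker\phi$. For an elliptic curve over $\Q$, we have $\End_\Q A=\Z$ and $s=0$.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Galois cohomology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:appcoh}

For local duality, the local and global Euler characteristic formulae and the
Poitou--Tate sequence, see \cite{Mil} I.2.3, I.2.8, I.5.1 and I.4.10. Here we
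state the two refinements that we need. Let $F$ be totally complex and
$G=G_{F,S}$. Then $G$ has $p$-cohomological dimension at most $2$, and for a
finite $p$-primary $G$-module $N$ the Euler characteristic formula reads
$$
  \len H^1(G,N)-\len H^0(G,N)-\len H^2(G,N)=\tfrac12[F:\Q]\len N.
$$

Write $\mathcal C^i$ for continuous cochains and $\partial$ for the coboundary.
The groups $H^i_c(G,N)$ are the cohomology of the complex
$$
  \mathcal C^i(G,N)\oplus\bigoplus_v\mathcal C^{i-1}(G_{F_v},N),\qquad
  \partial(f,(f_v))=\bigl(\partial f,(f|_{G_{F_v}}-\partial f_v)\bigr),
$$
where $v$ runs over the finite places in $S$. Its cup product with a global
cochain is $(f,(f_v))\cup x=(f\cup x,(f_v\cup x))$.

\begin{theorem}[Poitou--Tate; see \cite{Nek} \S5.3--5.4]
\label{PT}
If $N$ is finite and killed by $p^n$, the cup product
$$
  H^i_c(G,N^D)\times H^{3-i}(G,N)\longrightarrow H^3_c(G,\mu_{p^n})\cong\Z/p^n\Z
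$$
is a perfect pairing. In the exact sequence
$$
  \bigoplus_vH^{i-1}(F_v,N^D)\to H^i_c(G,N^D)\to H^i(G,N^D)\to
  \bigoplus_vH^i(F_v,N^D),
$$
the first map is dual, up to sign, to the restriction map
$H^{3-i}(G,N)\to\bigoplus_vH^{3-i}(F_v,N)$.
\end{theorem}

\begin{theorem}
\label{perfect}
Let $\Lambda$ be a $\Z_p$-algebra that is finitely generated as a module, and
$G\to\Lambda^\times$ a continuous homomorphism. Suppose $H^0(G,N)=0$ for every
simple $\Lambda$-module $N$. There is a complex $P^1\to P^2$ of finitely
generated projective right $\Lambda$-modules, with image in the radical of
$P^2$, and a map $P^\bullet\to\mathcal C^\bullet(G,\Lambda)$ that induces a
quasi-isomorphism
$$
  P^\bullet\otimes_\Lambda N\longrightarrow\mathcal C^\bullet(G,N)
$$
for every $\Lambda$-module $N$. This {\em minimal presentation} is unique up to
isomorphism.
\end{theorem}

\begin{proof}
The complex $\mathcal C^\bullet(G,\Lambda)$ consists of flat right modules, and
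its tensor product with $N$ is $\mathcal C^\bullet(G,N)$. As $G$ has finite
cohomological dimension and finite cohomology with finite coefficients, it is
perfect, and it computes the derived tensor product (cf.\ \cite{FK}
Prop.~1.6.5). The ring $\Lambda$ is semiperfect, so a perfect complex has a
minimal representative $P^\bullet$, unique up to isomorphism. For simple $N$ we
have $P^i\otimes_\Lambda N=H^i(G,N)$, so $P^i=0$ for $i\ne1,2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multilinear forms and finite modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:appalg}

Let $\zeta$ be a complex primitive $p$th root of unity. The {\em bias} of a
multilinear form $f:U_1\times\dots\times U_k\to\F_p$ on finite $\F_p$-vector
spaces is the average of $\zeta^f$. For a function $Z$ on a vector space, write
$\nabla_\psi Z(\chi)=Z(\chi+\psi)-Z(\chi)$.

\begin{lemma}[cf.\ \cite{GW}, \cite{Lovett}]
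\label{bias}
\leavevmode
\begin{enumerate}
\item For each $i$, the bias of $f$ is the probability that $f$ vanishes
identically in the $i$th variable when the others are chosen at random. It does
not decrease when the $U_i$ are replaced by subspaces.
\item Let $Z$ be a function from a finite $\F_p$-vector space to a finite
abelian group, and $c$ a character of that group. Then
$$
  |\Ex_\chi\,c(Z(\chi))|^{2^k}\le\Ex_{\chi,\psi_1,\dots,\psi_k}\,
  c\bigl(\nabla_{\psi_1}\cdots\nabla_{\psi_k}Z(\chi)\bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Average over the $i$th variable first. The resulting probability can only
grow when $U_i$ shrinks, and we can shrink the spaces one at a time.

(2) For $k=1$ this is an equality. Induct using the Cauchy--Schwarz inequality.
\end{proof}

The last lemma rests on the counting argument of Lov\'asz \cite{Lovasz}; for
modules, see also Auslander \cite{Aus}.

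\begin{lemma}
\label{counting}
Let $N,N'$ be finite modules over a finite $\Z_p$-algebra $\Lambda$ of
$p$-power order. If $\len(YN^r)-\len(YN'^r)$ is bounded, as $Y$ runs through
the square matrices over $\Lambda$ of all sizes $r$, then $N\cong N'$.
\end{lemma}

\begin{proof}
Replacing $Y$ by a block diagonal matrix with $t$ copies of $Y$ multiplies the
difference by $t$. So the difference is always zero. In particular $|N|=|N'|$,
and the kernels of $Y$ on $N^r$ and $N'^r$ have the same order. In other words,
$$
  |\Hom_\Lambda(X,N)|=|\Hom_\Lambda(X,N')|
$$
whenever $X$ has a square presentation matrix. Every finite module has one
after adding a free summand, so this holds for all finite $X$.

The left-hand side is the sum, over the submodules $X_0\subset X$, of the
number of injections $X/X_0\to N$. By induction on $|X|$, every $X$ has as many
injections into $N$ as into $N'$. Taking $X=N$ gives an injection $N\to N'$,
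and it is bijective.
\end{proof}

\end{document}
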